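\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\begin{document}

\title{Iterated matched products of Heged\H{u}s braces and simplicity;
a short proof\thanks{{\em MSC:} 16T25, 20E22.
{\em Keywords:} Yang-Baxter equation, brace, simple, matched product,
asymmetric product.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachiller, Ced\'o, Jespers and Okni\'nski obtained a large family of finite
simple left braces by letting braces of Heged\H{u}s type act on one another
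around a cycle. We give a short, self-contained proof of their theorem,
covering both the existence of these matched products and the criterion for
their simplicity. The multiplicative group is an extension of an abelian
group by a cyclic complement, and an ideal is controlled by one integer, the
index of its intersection with this complement. The argument also yields the
list of all ideals.
\end{abstract}

\section{Introduction}

The study of set-theoretic solutions of the Yang-Baxter equation was proposed
by Drinfeld \cite{Dr}. Rump \cite{Rump} attached braces to the non-degenerate
involutive solutions, and all such solutions can be recovered from left braces
\cite{BCJ}. This makes finite simple left braces basic objects of the theory.
The first nontrivial ones were found by Bachiller \cite{B}. Families with
arbitrarily many prime divisors of the order were then constructed by
Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO18}. Our aim is to give a
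simpler proof of the main result of that paper,
\cite[Theorem~3.6]{BCJO18}, in its full generality.

Recall that a left brace is an abelian group $(B,+)$ with a second group
operation $\cdot$ such that each map $\lambda_a\colon z\mapsto az-a$ is
additive. Then $\lambda\colon(B,\cdot)\longrightarrow\Aut(B,+)$ is a
homomorphism, called the lambda map. Since $a+a'=a\lambda_a^{-1}(a')$, we have
\begin{equation}\label{sum}
\lambda_{a+a'}=\lambda_a\lambda_{\lambda_a^{-1}(a')}.
\end{equation}
A left ideal is a subgroup of $(B,\cdot)$ invariant under every $\lambda_a$,
and an ideal is a left ideal that is normal in $(B,\cdot)$. The kernel of a
map preserving both operations is an ideal. A nonzero left brace is simple if
it has no ideals other than $0$ and itself. A brace is trivial if its two
operations agree.

The braces of \cite{BCJO18} are iterated matched products
$H_1\bowtie\dots\bowtie H_s$. Each factor $H_i$ has prime power order and is
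built from a quadratic form, following Heged\H{u}s \cite{H} and Catino and
Rizzo \cite{CR}. The factor $H_{i+1}$ acts on $H_i$ through an automorphism
$c_i$, with indices read modulo $s$. The theorem says that the product is
simple exactly when all the maps $c_i-\id$ are bijective. Its original proof
has two parts. First, the product is shown to exist by verifying a system of
compatibility conditions. Second, a nonzero element of an ideal is reduced to
one primary component and carried from prime to prime, with several cases at
each stage, until generators of the ideal are reached.

The first part can be bypassed with the asymmetric product of Catino, Colazzo
and Stefanelli \cite{CCS}. The interpretation of the known simple braces as
asymmetric products is due to Bachiller, Ced\'o, Jespers and Okni\'nski
\cite[Section~6]{BCJO19}. We use this idea, with a direct proof, and claim no
novelty for it. Simplicity theorems for closely related asymmetric products
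were proved by Ced\'o, Jespers and Okni\'nski in \cite[Theorem~3.3]{CJO20} and
\cite[Proposition~3.3]{CJO21}. These proofs still follow an element through
the primary components. (Our comparison is with the proofs in
\cite{BCJO18,CJO20,CJO21}; for \cite[Section~6]{BCJO19} we rely on the account
of it given by its authors. Numbering refers to the arXiv versions.)

Our contribution is to replace this second part. We treat all the primes at
once, so that the multiplicative group becomes $V\rtimes\Z/(N)$, with a
generator of $\Z/(N)$ acting by a single automorphism $g$. If an ideal meets
$\Z/(N)$ in the subgroup of index $d$, then invariance under the lambda map
bounds the ideal from above and normality bounds it from below. Comparing the
bounds gives $g^d\equiv\id\pmod d$, which forces $d=1$ or $d=N$. No element
has to be followed, and the ideal is never decomposed. The two ways of
producing elements of an ideal, from the bilinear form and from the action,
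have counterparts in the earlier proofs. The reduction of $c_i$ modulo $p_i$
and the final passage from $g-\id$ to $c_i-\id$ are taken from \cite{BCJO18}.

In Section~\ref{matched} we recall the data of \cite{BCJO18} and construct the
matched product. In Section~\ref{simple} we prove the theorem. These two
sections use no result from the literature. Section~\ref{examples} gives
concrete data satisfying the criterion, and Section~\ref{comments} records
what else the argument shows.

\section{Iterated matched products and a change of coordinates}\label{matched}

Let $H_1,\dots,H_s$ be finite left braces with lambda maps $\lambda^{(i)}$,
and let $\alpha^{(j,i)}\colon H_j\longrightarrow\Aut(H_i,+)$ be given for
$j\neq i$. Their iterated matched product of left ideals
$H_1\bowtie\dots\bowtie H_s$, when it exists, is the left brace with additive
group $H_1\oplus\dots\oplus H_s$ whose lambda map satisfies
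\begin{equation}\label{mp}
\lambda_a|_{H_i}=\lambda^{(i)}_a\quad(a\in H_i),\qquad\qquad
\lambda_a|_{H_i}=\alpha^{(j,i)}_a\quad(a\in H_j,\ j\neq i).
\end{equation}
There is at most one such brace. Indeed, (\ref{mp}) prescribes $\lambda_a$ for
$a\in H_1\cup\dots\cup H_s$, and these maps preserve every $H_i$. Applying
(\ref{sum}) with $a\in H_1+\dots+H_{j-1}$ and $a'\in H_j$, we see by induction
on $j$ that all the maps $\lambda_a$ are determined and preserve every $H_i$.
This recursion is the one by which the product is built in \cite{BCJO18}. The
compatibility conditions required there are restrictions to $H_i$ of the
identity $\lambda_{a+a'}=\lambda_{a'+a}$, expanded by (\ref{sum}). So they
hold automatically once a brace satisfying (\ref{mp}) has been exhibited.

We now fix the data. Let $s\geq2$, let $p_1,\dots,p_s$ be distinct primes, and
let $r_i,n_i$ be positive integers. Indices are read modulo $s$. Put
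$R_i=\Z/(p_i^{r_i})$ and $V_i=R_i^{n_i}$. Suppose that, for each $i$,
\begin{itemize}
\item[-] $Q_i\colon V_i\longrightarrow R_i$ is a non-degenerate quadratic
form, that is, the bilinear form $b_i(x,y)=Q_i(x+y)-Q_i(x)-Q_i(y)$ has an
invertible matrix;
\item[-] $f_i\in\Aut(V_i)$ preserves $Q_i$ and has order dividing $p_i^{r_i}$;
\item[-] $c_i\in\Aut(V_i)$ has order $p_{i+1}^{r_{i+1}}$ and commutes with
$f_i$, and $\ell_i(x)=Q_i(c_ix)-Q_i(x)$ is a linear form.
\end{itemize}
In \cite{BCJO18} it is also assumed that $p_i$ is odd and $\ell_i=0$ for
$i<s$; we shall not need this.

Let $H_i=V_i\oplus R_i$ and $q_i(x,\mu)=\mu-Q_i(x)$. For $(y,\nu)\in H_i$
define
\begin{align}
\lambda^{(i)}_a(y,\nu)&=\bigl(f_i^ty,\ \nu+b_i(x,f_i^ty)\bigr),
&&a=(x,\mu)\in H_i,\ t=q_i(a),\label{own}\\
\alpha^{(i+1,i)}_a(y,\nu)&=\Bigl(c_i^ty,\ \nu+\sum_{k=0}^{t-1}\ell_i(c_i^ky)\Bigr),
&&a\in H_{i+1},\ t=q_{i+1}(a),\label{next}
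\end{align}
and let all the other maps $\alpha^{(j,i)}_a$ be the identity. The sum in
(\ref{next}) telescopes to $Q_i(c_i^ty)-Q_i(y)$, so it does not depend on the
non-negative integer chosen to represent $t$. These are the factors and the
actions of \cite[Section~3]{BCJO18}.

Put $N=p_1^{r_1}\cdots p_s^{r_s}$ and
$$R=R_1\oplus\dots\oplus R_s=\Z/(N),\qquad V=V_1\oplus\dots\oplus V_s.$$
Define $Q\colon V\longrightarrow R$ and $b\colon V\times V\longrightarrow R$
componentwise, and let $g\in\Aut(V)$ act on $V_i$ as $f_ic_i$. Then $g^N=\id$,
and for $t=(t_1,\dots,t_s)\in R$ we have
\begin{equation}\label{power}
g^t|_{V_i}=f_i^{t_i}c_i^{t_{i+1}}.
\end{equation}
Since $Q(gx)-Q(x)$ is additive in $x$, the map $g$ preserves $b$. We write the
elements of $B=H_1\oplus\dots\oplus H_s=V\oplus R$ in the coordinates
$$[x,t]=(x,\ t+Q(x))\qquad(x\in V,\ t\in R),$$
in which the addition reads
\begin{equation}\label{add}
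[x,t]+[y,u]=[x+y,\ t+u-b(x,y)].
\end{equation}

\begin{proposition}\label{model}
With the above notation, the multiplication
\begin{equation}\label{mult}
[x,t][y,u]=[x+g^ty,\ t+u]
\end{equation}
makes $B$ a left brace with lambda map
\begin{equation}\label{lambda}
\lambda_{[x,t]}[y,u]=[g^ty,\ u+b(x,g^ty)],
\end{equation}
and this map satisfies (\ref{mp}). Thus each $H_i$ is a left brace with lambda
map $\lambda^{(i)}$, and $B=H_1\bowtie\dots\bowtie H_s$.
\end{proposition}

\begin{proof}
Formula (\ref{mult}) is the group law of a semidirect product $V\rtimes R$.
By (\ref{add}), adding $[x,t]$ to the right side of (\ref{lambda}) gives
$[x,t][y,u]$, which proves (\ref{lambda}). So $\lambda_{[x,t]}$ is the map
$[y,u]\mapsto[g^ty,u]$ followed by the map $[y,u]\mapsto[y,u+b(x,y)]$. Both
are additive by (\ref{add}), the first because $g$ preserves $b$. Hence $B$ is
a left brace.

In the original coordinates, (\ref{lambda}) becomes
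$$\lambda_{[x,t]}(y,\nu)=\bigl(g^ty,\ \nu+Q(g^ty)-Q(y)+b(x,g^ty)\bigr).$$
Let $(y,\nu)\in H_i$ and $a=[x,t]\in H_j$, so that $x\in V_j$ and
$t=q_j(a)\in R_j$. By (\ref{power}), $g^t$ acts on $V_i$ as $f_i^t$ if $j=i$,
as $c_i^t$ if $j=i+1$, and trivially otherwise. Also $b(x,g^ty)=0$ if
$j\neq i$. In these three cases the formula gives (\ref{own}), (\ref{next})
and the identity, respectively.
\end{proof}

In the language of \cite{CCS}, $B$ is the asymmetric product of the trivial
braces $V$ and $R$ via the form $-b$ and the action $t\mapsto g^t$.

\section{Ideals and simplicity}\label{simple}

For $U\subseteq V$ and $S\subseteq R$, write
$[U,S]=\{[x,t]\mid x\in U,\ t\in S\}$. Put $W=(g-\id)V$.

\begin{lemma}\label{key}
With the above notation, every nonzero ideal $I$ of $B$ contains $[W,R]$.
\end{lemma}

\begin{proof}
Since $R$ is cyclic, $I\cap[0,R]=[0,dR]$ for a positive divisor $d$ of $N$.

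Let $[x,t]\in I$. For every $y\in V$, the ideal $I$ contains
$$[x,t]^{-1}\,\lambda_{[y,0]}[x,t]=[0,\ b(y,x)].$$
So $b(V,x)\subseteq dR$, and hence $x\in dV$ because the matrices of the forms
$b_i$ are invertible. This proves that
\begin{equation}\label{upper}
I\subseteq[dV,R].
\end{equation}
On the other hand, $I$ is normal and contains $[0,d]$. Thus, for every
$y\in V$,
\begin{equation}\label{lower}
[0,d][y,0][0,d]^{-1}[y,0]^{-1}=[g^dy-y,\ 0]\in I.
\end{equation}
Comparing (\ref{upper}) and (\ref{lower}), we get
\begin{equation}\label{cong}
(g^d-\id)V\subseteq dV.
\end{equation}

Suppose that $p_i\mid d$. By (\ref{cong}), the matrix $f_i^dc_i^d$ is
congruent to the identity modulo $p_i$. Its order is therefore a power of
$p_i$, since $h\equiv\id\pmod{p_i^k}$ with $k\geq1$ implies
$h^{p_i}\equiv\id\pmod{p_i^{k+1}}$. As $f_i$ has $p_i$-power order and
commutes with $c_i$, the order of $c_i^d$ is a power of $p_i$ too. But $c_i$
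has order $p_{i+1}^{r_{i+1}}$, so $c_i^d=\id$. Thus
$$p_i\mid d\quad\Longrightarrow\quad p_{i+1}^{r_{i+1}}\mid d
\qquad\mbox{for all } i \mbox{ modulo } s,$$
and consequently $d=1$ or $d=N$. If $d=N$, then (\ref{upper}) gives
$I=I\cap[0,R]=0$. So $d=1$. Then $I$ contains $[0,R]$ and, by (\ref{lower}),
also $[W,0]$. Hence it contains their product $[W,R]$.
\end{proof}

\begin{theorem}\label{main}
{\rm (\cite[Theorem~3.6]{BCJO18})} The left brace
$B=H_1\bowtie\dots\bowtie H_s$ is simple if and only if $c_i-\id$ is an
automorphism of $V_i$ for every $i$.
\end{theorem}

\begin{proof}
Since $g$ acts trivially on $V/W$, formulas (\ref{add}) and (\ref{mult}) show
that $[x,t]\mapsto x+W$ is a homomorphism of $B$ onto the trivial brace $V/W$.
Its kernel $[W,R]$ is a nonzero ideal, and by Lemma~\ref{key} it is the
smallest one. So $B$ is simple if and only if $W=V$. As $V$ is finite, this
means that all the maps
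$$f_ic_i-\id=(c_i-\id)+c_i(f_i-\id)$$
are invertible. Now $f_i-\id$ is nilpotent, because
$(f_i-\id)^{p_i^{r_i}}\equiv f_i^{p_i^{r_i}}-\id=0\pmod{p_i}$. Hence
$f_ic_i-\id$ and $c_i-\id$ differ by a nilpotent map commuting with both, and
one of them is invertible if and only if the other is.
\end{proof}

\section{Realisations of the construction}\label{examples}

The additive groups realised in \cite[Section~4]{BCJO18} by means of companion
matrices can be obtained without matrix computations, and without separate
treatment of the prime $2$.

\begin{example}{\rm
Take any distinct primes $p_1,\dots,p_s$, with $s\geq 2$, and any integers
$r_i\geq1$ and $0\leq r_i'\leq r_i$. Fix $i$ and put $m=p_{i+1}^{r_{i+1}}$.
Let $U$ be the free submodule of $R_i^m$, of rank $m-1$, consisting of the
vectors with coordinate sum zero. Since $m$ is a unit of $R_i$, we have
$$R_i^m=U\oplus R_i(1,\dots,1),$$
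and this decomposition is orthogonal for the standard dot product. On $U$, the
bilinear form associated to the quadratic form $\sum_{j<k}x_jx_k$ is minus the
dot product, so it is non-degenerate. The cyclic shift $c$ of the coordinates
preserves $U$ and this quadratic form. It has order $m$ on $R_i^m$ and its
fixed vectors form $R_i(1,\dots,1)$. Hence $c$ has order $m$ on $U$, and
$c-\id$ is bijective on $U$.

Let $(V_i,Q_i)$ be the orthogonal sum of $p_i^{r_i'}$ copies of $U$. Let $c_i$
act as $c$ on each copy, and let $f_i$ permute the copies cyclically. These
data satisfy the assumptions of Section~\ref{matched}, with $\ell_i=0$. By
Theorem~\ref{main}, they give a simple left brace with additive group
$$\prod_{i=1}^s\bigl(\Z/(p_i^{r_i})\bigr)^{p_i^{r_i'}(p_{i+1}^{r_{i+1}}-1)+1}.$$
}\end{example}

The examples in \cite{BCJO18} have $r_i=1$ when $p_i=2$. Simple braces without
this restriction were first given in \cite{CJO21}.

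\section{Comments}\label{comments}

\begin{remark}{\rm
The proof describes all the ideals of $B$, whether or not $B$ is simple. The
ideals of the trivial brace $V/W$ are its subgroups. So, by Lemma~\ref{key},
the nonzero ideals of $B$ are exactly the sets $[U,R]$, where $U$ is a
subgroup of $V$ containing $W$.
}\end{remark}

\begin{remark}{\rm
Section~\ref{simple} does not use the quadratic forms. Let the $b_i$ be any
symmetric bilinear forms with invertible matrices, preserved by $f_i$ and
$c_i$, and take (\ref{add}) and (\ref{mult}) as definitions. Then
Theorem~\ref{main} holds with the same proof. For $f_i=\id$ this version
contains \cite[Proposition~3.3]{CJO21}. It does not contain all of
\cite[Theorem~3.3]{CJO20}, where the acting group need not be cyclic.
}\end{remark}

\begin{remark}{\rm
The cyclic pattern of the actions serves only to solve (\ref{cong}). Let $g$
be any automorphism of $V$ that preserves $b$ and satisfies $g^N=\id$. Then
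the brace defined by (\ref{add}) and (\ref{mult}) is simple if and only if
$g-\id$ is bijective and (\ref{cong}) fails for every divisor $d$ of $N$ with
$1<d<N$. Sufficiency follows as in Lemma~\ref{key}. For necessity, note that
$[W,R]$ is always a nonzero ideal. Moreover, if $d$ satisfies (\ref{cong}),
then the same formulas define a brace on $V/dV\times R/dR$, and the kernel
$[dV,dR]$ of reduction modulo $d$ is an ideal. It is proper and nonzero when
$1<d<N$.
}\end{remark}

\end{document}
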